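# Critical BBP eigenvectors of Wigner matrices: universality down to the sharp tail exponent 10/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bao, Wang and Zhu found the limiting law of the squared overlap between an edge eigenvector and one critical spike for the GOE and GUE. We find the joint law of the edge eigenvalues and of the signed (or complex) overlaps with all spikes. We prove that this law is universal for Wigner matrices, for any fixed rank and any deterministic spike directions. For i.i.d. entries $\mathsf x/\sqrt N$, the leading eigenpairs obey it if and only if $s^4\mathbb P(|\mathsf x|>s)\to0$. The law also survives beyond this threshold. Under a moment of order larger than $10/3$ and a non-resonance condition, it holds after exactly one eigenvalue is discarded for each upper-triangular entry of modulus larger than one. The exponent $10/3$ is sharp.

## 1. Introduction

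Let $\mathbb F=\mathbb R$ ($\beta=1$) or $\mathbb F=\mathbb C$ ($\beta=2$), and let $H=(h_{ab})$ be a self-adjoint $N\times N$ random matrix over $\mathbb F$. Fix $r\ge1$ and a self-adjoint $r\times r$ matrix $\Theta$ over $\mathbb F$. For a deterministic $W\in\mathbb F^{N\times r}$ with orthonormal columns, put
$$Y=H+WDW^*,\qquad D=I-N^{-1/3}\Theta .$$
Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $Y$, with $\lambda_k=+\infty$ for $k\le0$. Let $x_k$ be unit eigenvectors, each multiplied by an independent uniform sign or phase.

### 1.1 Previous results

**Gaussian noise.** The critical eigenvalue laws are due to Baik–Ben Arous–Péché [BBP], Péché [Pe] and Bloemendal–Virág [BV]. Bykhovskaya–Gorin–Sodin [BGS] described them through the Airy–Green function, and Landon–Stojimirovic [LS] obtained multilevel limits. For eigenvectors, Bao–Wang [BW] treated the GUE. Bao–Wang–Zhu [BWZ, Theorem 1.8] found the limit of $N^{1/3}|(W^*x_k)_i|^2$ for the GOE and GUE, for one coordinate $i$ at a time.

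**Non-Gaussian noise.** Féral–Péché [FP] treated the top eigenvalue for a flat rank-one spike and symmetric sub-Gaussian entries. For i.i.d. entries $\mathsf x/\sqrt N$ and no spike, Lee–Yin [LY] proved that the Tracy–Widom law holds if and only if
$$s^4\,\mathbb P(|\mathsf x|>s)\to0\qquad(s\to\infty).\tag{LY}$$
Under (LY), Kwak [Kw] proves that the Lanczos matrix started from one deterministic vector converges to the stochastic Airy operator, together with its spectral measure. A rank-one spike changes only the first Lanczos coefficient, so we claim no priority for the special case $r=1$ under (LY).

When (LY) fails, the works [So, BBPo, ABP, Di, Ha] describe the largest eigenvalues, which are created by large entries. We know of no earlier result on Airy-scale statistics at the point $2$ in that regime.

### 1.2 Results

Let $\mathfrak a_1>\mathfrak a_2>\cdots$ be the Airy$_\beta$ point process. Let $g_j$ be independent standard Gaussian vectors in $\mathbb F^r$, with $\mathbb Eg_jg_j^*=I$, independent of $(\mathfrak a_j)$. Define the *matrix Airy–Green function*
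$$\mathcal M(w)=\lim_{x\to-\infty}\Big[\sum_{\mathfrak a_j>x}\frac{g_jg_j^*}{w-\mathfrak a_j}-\frac2\pi\sqrt{-x}\,I\Big].\tag{1.1}$$
By Lemma 3 below, $\det(\Theta-\mathcal M)$ has simple real zeros $s_1>s_2>\cdots$. Define $\phi_k\in\mathbb F^r$, with an independent uniform sign or phase, by
$$\mathcal M(s_k)\phi_k=\Theta\phi_k,\qquad-\phi_k^*\mathcal M'(s_k)\phi_k=1.\tag{1.2}$$

We make three assumptions. The entry laws may depend on $a,b,N$.

**(H1)** The entries $h_{ab}$, $a\le b$, are independent and centred. For $a<b$, $\mathbb E|h_{ab}|^2=1/N$, and $\mathbb Eh_{ab}^2=0$ if $\beta=2$. Also $\mathbb Eh_{aa}^2\le C/N$, and $\max_a|h_{aa}|\to0$ in probability.

**(H2)** For some $\alpha>10/3$ and all $a<b$, $\ \mathbb E|h_{ab}|^\alpha\le CN^{-\alpha/2}$.

**(H3)** (Non-resonance.) $\displaystyle\ \rho_N:=\max_{a<b}\mathbb E\,\frac{\mathbf 1\{|h_{ab}|\ge1/2\}}{\big||h_{ab}|-1\big|+N^{-1/3}}=o(N^{-5/3}).$

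Condition (H3) excludes entries that would themselves act as critical spikes. Put
$$J=\#\{a<b:\ |h_{ab}|>1\}.$$

**Theorem 1.** *Assume (H1)–(H3). Fix $p$, and let $V\in\mathbb F^{N\times p}$ be deterministic with $V^*V=I$ and $V^*W=0$. Then $N^{2/3}(\lambda_J-2)\to+\infty$ in probability. Moreover, jointly for any finite set of $k\ge1$,*
$$\Big(N^{2/3}(\lambda_{J+k}-2),\ N^{1/6}W^*x_{J+k},\ N^{1/2}V^*x_{J+k}\Big)\Longrightarrow(s_k,\phi_k,\zeta_k).\tag{1.3}$$
*Here the $\zeta_k$ are independent standard Gaussian vectors in $\mathbb F^p$, independent of $(s_k,\phi_k)_{k\ge1}$. For $Y=H$, the eigenvalue statements hold with $s_k=\mathfrak a_k$.*

For $r=1$, (1.2) reads $|\phi_k|^2=-1/\mathcal M'(s_k)$, which is the formula of [BWZ]. For general $r$, their theorem describes the marginal $(s_k,|\phi_k(i)|^2)_k$ when $H$ is Gaussian.

**Theorem 2.** *Assume (H1), and let the variables $\sqrt Nh_{ab}$, $a<b$, be copies of a fixed random variable $\mathsf x$.*

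*(a) The convergence (1.3) holds with $J$ replaced by $0$ if and only if (LY) holds.*

*(b) If $s^4\mathbb P(|\mathsf x|>s)\to c\in(0,\infty)$, then Theorem 1 applies and $J\Rightarrow\mathrm{Poisson}(c/2)$.*

*(c) If $\mathbb E|\mathsf x|^\alpha<\infty$ for some $\alpha>10/3$, then Theorem 1 applies along a set of $N$ of density one.*

*(d) Let $\beta=1$, and let $\mathsf x$ have a density comparable to $|s|^{-1-\nu}$ for large $|s|$, where $\nu>2$. If $\nu>10/3$, then Theorem 1 applies. If $\nu\le10/3$, then even its eigenvalue statements fail, for $r=2$, coordinate spikes and some $\Theta=\theta I$.*

For example, Student's $t$ noise is universal in this sense exactly when it has more than $10/3$ degrees of freedom. For $10/3<\nu<4$, the critical eigenvalues lie below about $N^{2-\nu/2}$ outliers.

The new contributions are the joint law (1.3), its universality in every rank, its validity beyond (LY) with the exact index shift $J$, and the sharp exponent $10/3$. The last two appear to be new even without spikes. We do not treat tridiagonal models with general $\beta$.

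**Method.** We use Green function comparison by entry replacement [TV, EYY], and we separate the large entries as in [LY, Ag]. The passage from resolvents to eigenpairs follows the ideas of [BGS, BWZ]. The main point is that the comparison needs neither rigidity nor an isotropic local law. By the Ward identity, a compactly supported test function supplies its own a priori bounds.

**Notation.** We write $\mathbf e_a$ for the coordinate vectors, $\|\cdot\|_{\rm HS}$ for the Hilbert–Schmidt norm, and $n_-$ for the number of negative eigenvalues. Put $G(z)=(z-H)^{-1}$ and $z_w=2+N^{-2/3}w$. For $A\ge0$ with $\operatorname{tr}A=1$, let
$$\xi_H(A,w)=N^{1/3}\big(\operatorname{tr}AG(z_w)-1\big).$$
With $U=(W,V)$ and $n=r+p$, put
$$t_N(w)=\xi_H(I/N,w),\qquad M_N(w)=N^{1/3}\big(U^*G(z_w)U-I\big).$$
By polarization, $M_N$ is a fixed linear function of finitely many scalars $v^*M_Nv=\xi_H(Uvv^*U^*,\cdot)$, with unit vectors $v\in\mathbb F^n$. We call $I/N$ and these matrices $Uvv^*U^*$ the *test matrices*.

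## 2. The limit and the Gaussian case

We use the following known facts. Let $\mathfrak a_{j,N}=N^{2/3}(\lambda_j(H)-2)$ for $H$ from the GOE or GUE.

* **(G1)** $(\mathfrak a_{j,N})_j\Rightarrow(\mathfrak a_j)_j$ in finite-dimensional distributions. The $\mathfrak a_j$ are distinct and tend to $-\infty$.
* **(G2)** For $r=1$, almost surely, the limit (1.1) exists locally uniformly off the poles. Call it $\mathcal G$. It satisfies $\mathcal G(x)+\sqrt x\to0$ as $x\to+\infty$.
* **(G3)** For scalar $g_j$ independent of $H$, the function $\mathcal G_N(w)=\sum_{j\le N}|g_j|^2/(w-\mathfrak a_{j,N})-N^{1/3}$ converges in law to $\mathcal G$, locally uniformly on the upper half-plane $\mathbb C_+$.

See [BWZ, Propositions 1.1, 1.2, 1.5, 2.3 and Lemma 1.7]. For $\beta=1$, (G2) and (G3) are due to [BGS, Theorems 8.1, 8.20 and Proposition 8.3]. By polarization, (1.1) exists for every $r$, and almost surely
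$$\mathcal M(x)+\sqrt x\,I\to0\qquad(x\to+\infty).\tag{2.1}$$

We also use three standard facts about analytic functions on $\mathbb C_+$ with $\operatorname{Im}f\le0$. A family bounded at one point is relatively compact for locally uniform convergence. Such convergence implies vague convergence of the measures in the Herglotz representations. It also extends across any open real interval on which all these measures vanish.

**Lemma 3.** *Almost surely, $f=\det(\Theta-\mathcal M)$ has a simple pole at every $\mathfrak a_j$. Its zeros are real and simple, the corresponding kernels are one-dimensional, and the zeros form a sequence $s_1>s_2>\cdots\to-\infty$.*

*Proof.* Let $\mathcal M_l$ be $\mathcal M$ with its first $l$ terms deleted. The vectors $g_j$, $j>l$, span $\mathbb F^r$. So $\operatorname{Im}\mathcal M_l$ is definite off $\mathbb R$, and $-\mathcal M_l'>0$ on $\mathbb R$ away from the poles. Hence the zeros of $\det(\Theta-\mathcal M_l)$ are real. Away from the $\mathfrak a_j$, the order of a zero $x$ equals $d_l(x)=\dim\ker(\Theta-\mathcal M_l(x))$.

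The vector $g_l$ is independent of $\mathcal M_l$. So almost surely it is orthogonal to none of the countably many nontrivial kernels of $\Theta-\mathcal M_l$. Adding a nonzero real multiple of $g_lg_l^*$ then lowers each such nullity by one. If $d_{l-1}(x)\ge2$, then $d_l(x)\ge1$, and therefore $d_l(x)=d_{l-1}(x)+1$. Thus $d_0(x)\ge2$ would force $d_r(x)>r$, which is impossible.

Next write $\Theta-\mathcal M(w)=B(w)-g_jg_j^*/(w-\mathfrak a_j)$. The pole of $f$ at $\mathfrak a_j$ is at most simple, with residue $-g_j^*\operatorname{adj}B(\mathfrak a_j)\,g_j$. The determinant of $B(\mathfrak a_j)$ is a nonzero polynomial in any $r$ of the other vectors $g_i$. So $B(\mathfrak a_j)$ is almost surely invertible. It is independent of $g_j$, so the residue is almost surely nonzero.

By (2.1), the zeros are bounded above. As $x$ increases, $n_-(\Theta-\mathcal M(x))\in[0,r]$ rises by one at each pole and can fall only at zeros. Hence there are infinitely many zeros. ∎

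**Lemma 4.** *For the GOE and GUE, the pair $(M_N,t_N)$ is tight for locally uniform convergence on $\mathbb C_+$. Every subsequential limit has the form $(\mathcal M^{(n)},t)$, where $\mathcal M^{(n)}$ is (1.1) in dimension $n$, and $t$ has Herglotz measure $\sum_j\delta_{\mathfrak a_j}$. Moreover,*
$$\lim_{u\to\infty}\limsup_N\mathbb P\big(|\operatorname{Im}t_N(u+i)|\ge1/4\big)=0.\tag{2.2}$$

*Proof.* Take $g_j\in\mathbb F^n$. Put $\Sigma=N^{-1}\sum_{j\le N}g_jg_j^*=I+O_{\mathbb P}(N^{-1/2})$ and $\widetilde M_N=\sum_{j\le N}g_jg_j^*/(w-\mathfrak a_{j,N})-N^{1/3}I$. The eigenvectors are Haar distributed and independent of the eigenvalues. So we may realize
$$M_N=\Sigma^{-1/2}\widetilde M_N\Sigma^{-1/2}+N^{1/3}(\Sigma^{-1}-I).$$
It therefore suffices to treat $\widetilde M_N$. Each $v^*\widetilde M_Nv$ is a copy of $\mathcal G_N$, so $\widetilde M_N$ is tight.

Given the eigenvalues, $\mathcal G_N(w)$ has mean $t_N(w)$ and variance at most $2|\operatorname{Im}t_N(w)|/\operatorname{Im}w$. By the Paley–Zygmund inequality, $|\operatorname{Im}\mathcal G_N(w)|\ge\frac12|\operatorname{Im}t_N(w)|$ with conditional probability at least $1/12$. Hence $\operatorname{Im}t_N(w)$ is tight, and then so is $t_N(w)$. The same inequality gives (2.2), because $\operatorname{Im}\mathcal G(u+i)\to0$ by dominated convergence.

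Take a joint subsequential limit $(M,t,\mathfrak a,g)$ of $\widetilde M_N$, $t_N$, the eigenvalues and the vectors. The measure of $t$ is $\sum\delta_{\mathfrak a_j}$, and that of $v^*Mv$ is $\sum|v^*g_j|^2\delta_{\mathfrak a_j}$. The function $v^*Mv$ has the law of $\mathcal G$, and $\mathcal G$ is almost surely recovered from its own measure by formula (1.1). The same is therefore true of $v^*Mv$. Polarization gives $M=\mathcal M^{(n)}$. ∎

## 3. Resolvent estimates

### 3.1 Deterministic facts

The Ward identity $GG^*=-\operatorname{Im}G/\operatorname{Im}z$ gives, at $z=z_w$,
$$\|A^{1/2}G\|_{\rm HS}^2=\|A^{1/2}G^*\|_{\rm HS}^2=N^{1/3}|\operatorname{Im}\xi_H(A,w)|/\operatorname{Im}w.\tag{3.1}$$
If $\|\mathcal E\|\le\frac12\operatorname{Im}z_w$, the resolvent of $H+\mathcal E$ is $G+G\mathcal E(I-G\mathcal E)^{-1}G$. Hence
$$|\xi_{H+\mathcal E}-\xi_H|\le2N^{2/3}\|\mathcal E\|\,|\operatorname{Im}\xi_H|/\operatorname{Im}w.\tag{3.2}$$

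Let $e$ be a set of one or two indices. Let $H^{(e)}$ be the minor without these indices, and let $R$ be its resolvent, extended by zeros. For $c\in e$, let $y_c$ be the $c$-th column of $H$ with the coordinates in $e$ set to zero. Let $G_e$ be the $e\times e$ block of $G$. Schur's formulas are
$$\begin{gathered}(G_e^{-1})_{cd}=z\delta_{cd}-h_{cd}-y_c^*Ry_d,\\ G-R=\sum_{c,d\in e}(\mathbf e_c+Ry_c)\,G_{cd}\,(\mathbf e_d+R^*y_d)^*=\sum_{c,d\in e}G\mathbf e_c\,(G_e^{-1})_{cd}\,\mathbf e_d^*G.\end{gathered}\tag{3.3}$$
Removing one index at a time and using the Ward identity gives
$$|\operatorname{tr}G-\operatorname{tr}R|\le2/\operatorname{Im}z.\tag{3.4}$$

If $E\in\mathbb R$ is at distance at least $\eta$ from the spectrum, then for every matrix $B$,
$$\|B^*(G(E)-I)B\|\le3\,\|B^*(G(E+i\eta)-I)B\|.\tag{3.5}$$
Indeed, $|x^{-1}-(x+i\eta)^{-1}|\le\sqrt2\,\eta/(x^2+\eta^2)$ for $|x|\ge\eta$. So the two matrices differ in norm by at most $\sqrt2\,\|B^*\operatorname{Im}G(E+i\eta)B\|$.

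Finally, let $\mathsf A,\mathsf B$ be invertible and self-adjoint. Computing the inertia of $\begin{pmatrix}\mathsf A&\Pi\\\Pi^*&\mathsf B^{-1}\end{pmatrix}$ in two ways gives
$$n_-(\mathsf A-\Pi\mathsf B\Pi^*)+n_-(\mathsf B)=n_-(\mathsf A)+n_-(\mathsf B^{-1}-\Pi^*\mathsf A^{-1}\Pi).\tag{3.6}$$

### 3.2 Matrices with small entries

We may assume $\alpha\le4$. Put $\delta=\frac15(\frac\alpha2-\frac53)\in(0,\frac1{15}]$. Call $H$ *regular* if it satisfies (H1), (H2) and $|h_{ab}|\le CN^{-\delta}$ for all $a,b$. In this subsection $H$ is regular and $w\in\mathbb C_+$ is fixed.

An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(N^{-K})$ for every $K$. We write $X\prec X'$ if $|X|\le N^\varepsilon X'$ w.o.p. for every $\varepsilon>0$. All bounds are uniform in the indices and over regular matrices with given constants.

Let $y=y_c$, and let $v_k$ be deterministic vectors in a Hilbert space. Rosenthal's inequality [Pi] states that independent centred Hilbert-valued $X_k$ satisfy, for $q\ge2$,
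$$\Big\|\sum X_k\Big\|_{L^q}\le C_q\Big[\Big(\sum\mathbb E\|X_k\|^2\Big)^{1/2}+\Big(\sum\mathbb E\|X_k\|^q\Big)^{1/q}\Big].$$
Taking $q=\alpha$, and then $q$ large, we get
$$\Big\|\sum y(k)v_k\Big\|_{L^\alpha}\le C\Big(\frac1N\sum\|v_k\|^2\Big)^{1/2},\tag{3.7}$$
$$\Big\|\sum y(k)v_k\Big\|\prec\Big(\frac1N\sum\|v_k\|^2\Big)^{1/2}+N^{-\delta}\max_k\|v_k\|.\tag{3.8}$$

The next lemma is a weak form of the local laws of [EKYY, HKM]. We include the standard proof so as to cover complex entries.

**Lemma 5.** $\max_{a,b}|G_{ab}(z_w)-\delta_{ab}|\prec N^{-\delta/2}$.

*Proof.* Let $z=\operatorname{Re}z_w+i\eta$ with $N^{-3/4}\le\eta\le1$. Let $m$ be the root of $m(z-m)=1$ with $|m|<1$, and put $m_N=N^{-1}\operatorname{tr}G$. Let $\mathcal O(z)$ be the event that all entries of $G$, and of the resolvents of all one-index minors, have modulus at most $2$.

Work on $\mathcal O(z)$, and take $e=\{a\}$. By (3.8) and the Ward identity, $\|Ry_a\|_\infty\prec N^{-\delta}$. So $G_{ba}=G_{aa}(Ry_a)_b\prec N^{-\delta}$ for $b\ne a$.

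The same bound holds for $R^\circ y_a$, where $R^\circ$ is $R$ with its diagonal deleted. For an independent copy $y_a'$, (3.8) then gives $y_a'^*R^\circ y_a\prec N^{-\delta}$. The decoupling inequality $\|y_a^*R^\circ y_a\|_{L^q}\le4\|y_a'^*R^\circ y_a\|_{L^q}$, applied conditionally on the minor, transfers this bound to $y_a^*R^\circ y_a$. Bernstein's inequality gives $\sum_k(|y_a(k)|^2-N^{-1})R_{kk}\prec N^{-\delta}$. By (3.3) and (3.4),
$$G_{aa}(z-m_N)-1\prec N^{-\delta},\qquad\text{and hence}\qquad(m_N-m)(m_N-m^{-1})\prec N^{-\delta}.$$

Since $\operatorname{Re}z=2+O(N^{-2/3})$, the explicit formula for $m$ gives $|m-m^{-1}|\le C\operatorname{Im}m^{-1}+CN^{-1/3}$. Also $\operatorname{Im}m^{-1}\le|m_N-m^{-1}|$, because $\operatorname{Im}m_N<0$. It follows that $m_N-m\prec N^{-\delta/2}$. Thus $G_{ab}-m\delta_{ab}\prec N^{-\delta/2}$ on $\mathcal O(z)$.

By (3.3), this improves the bound $2$ in $\mathcal O(z)$ to $3/2$, w.o.p. The improved bound implies $\mathcal O(z')$ for $|z'-z|\le N^{-2}$. The event $\mathcal O(z)$ holds surely at $\eta=1$, so induction in $\eta$ reaches $z_w$. There $m=1+O(N^{-1/3})$. ∎

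**Lemma 6.** *Let $z=z_w$.*

*(i) For deterministic $B$ with $\|B\|\le1$, we have $\max_a\|BG\mathbf e_a\|\prec1+N^{-1/2}\|BG\|_{\rm HS}$. The same holds for $G^*$.*

*(ii) Condition on a minor $H^{(e)}$ satisfying*
$$\max_k|R_{kk}|\le2,\qquad|N^{-1}\operatorname{tr}R-1|\le C_1N^{-1/3}.\tag{3.9}$$
*Then $\|z-h_{aa}-y_a^*Ry_a-1\|_{L^{3/2}}\le CN^{-1/3}$ for $a\in e$.*

*Proof.* (i) Let $\Gamma$ be the maximum, and take $e=\{a\}$. By Lemma 5 and the Ward identity, $\|G^*\mathbf e_a\|\le CN^{1/3}$ w.o.p. So (3.3) gives, w.o.p.,
$$\max_k\|BR\mathbf e_k\|\le C\Gamma,\qquad\|BR\|_{\rm HS}\le\|BG\|_{\rm HS}+CN^{1/3}\Gamma.$$
Now use $G\mathbf e_a=G_{aa}(\mathbf e_a+Ry_a)$, and apply (3.8) with $v_k=BR\mathbf e_k$. We obtain
$$\Gamma\prec1+N^{-1/2}\|BG\|_{\rm HS}+(N^{-1/6}+N^{-\delta})\Gamma.$$
The last term can be absorbed on the left.

(ii) The Ward identity and (3.9) give $\|R\|_{\rm HS}\le CN^{2/3}$. So $\|y_a^*R^\circ y_a\|_{L^2}\le CN^{-1}\|R\|_{\rm HS}\le CN^{-1/3}$. The von Bahr–Esseen inequality gives
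$$\mathbb E\Big|\sum_k(|y_a(k)|^2-N^{-1})R_{kk}\Big|^{3/2}\le C\sum_k\mathbb E|y_a(k)|^3\le CN^{-1/2}.$$
Finally, $\|h_{aa}\|_{L^2}\le CN^{-1/2}$ and $z-N^{-1}\operatorname{tr}R-1=O(N^{-1/3})$. ∎

## 4. Comparison of regular matrices

Fix a finite list of pairs $(A_j,w_j)$, where $A_j\ge0$ is deterministic with trace one and $w_j\in\mathbb C_+$ is fixed. Assume that $(I/N,w_j)$ is in the list for every $j$. Let $\xi=(\xi_H(A_j,w_j))_j$, and let $F$ be a real, smooth, compactly supported function. We consider two functionals.

1. $\Phi(H)=F(\xi)$.
2. $\Phi(H)=F(\xi)\,\mathbf 1\{\lambda_1(H)<z_u\}$, with $u\in\mathbb R$. Here we require that $(I/N,u+i)$ is in the list, and that $|\operatorname{Im}t_N(u+i)|\le1/2$ on the support of $F$.

**Proposition 7.** *For regular $H,\widetilde H$ with the same $\beta$, every $\varepsilon>0$ and large $N$,*
$$|\mathbb E\Phi(H)-\mathbb E\Phi(\widetilde H)|\le N^{\varepsilon}\big(N^{-1/6}+N^{5/3-\alpha/2}\big).$$

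*Proof.* Replace the entries one at a time. All intermediate matrices are regular. Consider the replacement at $e=\{a,b\}$, and let $H$ now denote either of the two matrices involved. We write $\lesssim$ for an inequality up to a factor $CN^{C\varepsilon}$, and we usually suppress the list index $j$.

**Step 1: a cutoff that depends only on the minor.** Call $H^{(e)}$ *good* if, for every pair in the list, it satisfies (3.9) and
$$\|A^{1/2}R\|_{\rm HS}\le N^{1/6+\varepsilon},\qquad\max_k\|A^{1/2}R\mathbf e_k\|\le N^\varepsilon,\qquad\max_k\|R\mathbf e_k\|\le N^{1/6+\varepsilon},\tag{4.1}$$
together with the same bounds for $R^*$. The constant $C_1$ in (3.9) is chosen large, depending on $F$ and the $w_j$.

Suppose $F(\xi)\ne0$. Then (3.1) gives $\|A^{1/2}G\|_{\rm HS}\le CN^{1/6}$ and $\|G\|_{\rm HS}\le CN^{2/3}$. Lemma 6(i) gives $\|A^{1/2}G\mathbf e_k\|\prec1$ and $\|G\mathbf e_k\|\prec N^{1/6}$, and likewise for $G^*$. By Lemma 5, (3.4) and the last formula in (3.3), the minor is then good, w.o.p.

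For the second functional, $F(\xi)\neq0$ also implies that $z_u$ is at distance at least $N^{-2/3}$ from the spectrum. By (3.5) and Lemma 5, $G_e(z_u)>0$ w.o.p. The inverse of this block is the Schur complement of $z_u-H^{(e)}$ in $z_u-H$. So $\lambda_1(H)<z_u$ if and only if $\lambda_1(H^{(e)})<z_u$.

Let $\iota$ be the indicator that the minor is good and, for the second functional, that $\lambda_1(H^{(e)})<z_u$. We have shown that
$$\Phi(H)=\iota\,F(\xi)\qquad\text{w.o.p.}$$
The same $\iota$ serves for both matrices. From now on we condition on a minor with $\iota=1$.

**Step 2: expansion for $a\ne b$.** Put $h=h_{ab}$ and $X=\begin{pmatrix}0&h\\\bar h&0\end{pmatrix}$. Define $2\times2$ matrices $Q$ and $P$ by
$$Q=(G_e^{-1}+X)^{-1},\qquad P_{dc}=N^{1/3}(\mathbf e_d+R^*y_d)^*A(\mathbf e_c+Ry_c).$$
By (3.3), neither depends on $h$, and
$$\xi=\xi'+\operatorname{tr}P(Q^{-1}-X)^{-1},\qquad\xi':=N^{1/3}(\operatorname{tr}AR-1).$$
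With sums running over the list, define
$$T_c=N^{1/3}\sum_j\Big(\|A^{1/2}(\mathbf e_c+Ry_c)\|^2+\|A^{1/2}(\mathbf e_c+R^*y_c)\|^2\Big),$$
$$T=T_a+T_b,\qquad\sigma=\sqrt{T_aT_b},\qquad\omega=\sum_j\|Q-I\|,\qquad\psi=\sum_j\big(|y_a^*Ry_b|+|y_b^*Ry_a|\big).$$
Then $|P_{cd}|\le\sqrt{T_cT_d}$. Given the minor, $T_a$ and $T_b$ are independent.

Let $\Omega_c$ be the event that $T_c\le N^{1/3+5\varepsilon}$ and $\|Ry_c\|+\|R^*y_c\|\le N^{1/6+2\varepsilon}$ for all $j$. Let $\Omega=\Omega_a\cap\Omega_b\cap\{\omega\le1/2\}$. This event does not depend on $h$. By (3.8), (4.1) and Lemma 5, $\mathbb P(\iota=1,\Omega^c)=O(N^{-K})$ for every $K$. So we may restrict expectations to $\Omega$.

On $\Omega$ we have $\xi=\xi^0+\sum_{k\ge1}\Delta_k$, where
$$\xi^0=\xi'+\operatorname{tr}PQ=\xi'+O(T),\qquad\Delta_k=\operatorname{tr}PQ(XQ)^k=O(C^k|h|^kT).$$
The off-diagonal entries of $Q$ are $O(\psi)$. If $Q$ is replaced by its diagonal part, then $Q(XQ)^k$ is off-diagonal for odd $k$. Since $X^3=|h|^2X$, this gives
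$$|\Delta_1|\le C|h|(\sigma+\psi T),\qquad\Delta_3=|h|^2\operatorname{tr}PX+O\big(|h|^3(\omega\sigma+\psi T)\big).$$

Put $\Delta'=\sum_{k\ge2}\Delta_k=O(|h|^2T)$. Expand $F$ first in $\Delta'$, with remainder $O(\min(|\Delta'|,|\Delta'|^2))=O(|\Delta'|^{\alpha/2})$, and then in $\Delta_1$. With real derivatives,
$$F(\xi)=F(\xi^0)+F'(\xi^0)[\Delta_1+\Delta']+\tfrac12F''(\xi^0)[\Delta_1,\Delta_1]+O\big(|\Delta_1|^3+|\Delta_1||\Delta'|+|\Delta'|^{\alpha/2}\big).$$
Therefore
$$F(\xi)=\mathcal Q(h)+|h|^2F'(\xi')[\operatorname{tr}PX]+O\big(|h|^3\mathcal R+|h|^4T+|h|^\alpha T^{\alpha/2}\big),\tag{4.2}$$
where
$$\mathcal R=\sigma^3+\sigma T+\omega\sigma+\psi T+\psi T^2+\psi^3T^3.$$
Here $\mathcal Q$ is a polynomial of degree at most two in $\operatorname{Re}h,\operatorname{Im}h$, with coefficients independent of $h$. Its expectation on $\Omega$ is the same for both matrices.

**Step 3: summing the errors.** Put $\tau_c=N^{-1/6}+N^{1/6}\max_j(A_j)_{cc}^{1/2}$. Since $\operatorname{tr}A_j=1$,
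$$\sum_c\tau_c\le CN^{5/6},\qquad\sum_c\tau_c^2\le CN^{2/3},\qquad\sum_c\tau_c^q\le CN^{q/6}\quad(3\le q\le4).\tag{4.3}$$
We have three conditional estimates.

* By (3.7) and (4.1), $\|T_c^{1/2}\|_{L^\alpha}\lesssim\tau_c$.
* On $\Omega_a$, (3.7) bounds the $L^3$ norm of $\psi$, taken over $y_b$ alone, by $\lesssim N^{-1/3}$.
* By the previous bound and Lemma 6(ii), $\|\omega\mathbf 1_\Omega\|_{L^{3/2}}\lesssim N^{-1/3}$.

Let $\mathbb E'$ denote the conditional expectation restricted to $\Omega$. Independence and Hölder's inequality give
$$\mathbb E'\sigma^3\lesssim\tau_a^3\tau_b^3,\qquad\mathbb E'\sigma T_a\lesssim\tau_a^3\tau_b,\qquad\mathbb E'\omega\sigma\lesssim N^{-1/3}\tau_a\tau_b.$$
Integrating over $y_b$ first, and using $T_a\lesssim N^{1/3}$ on $\Omega_a$, we get
$$\mathbb E'\psi T_a\lesssim N^{-1/3}\tau_a^2,\qquad\mathbb E'\psi T_a^2\lesssim N^{-1/6}\tau_a^3,\qquad\mathbb E'\psi^3T_a^3\lesssim N^{-1/2}\tau_a^3.$$
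The same bounds hold with $a$ and $b$ exchanged. By (4.3), each of the six bounds sums over $a,b$ to $\lesssim N^{4/3}$.

We also have $\mathbb E|h|^3\le CN^{-3/2}$ and $\mathbb E|h|^4\le C\,\mathbb E|h|^\alpha\le CN^{-\alpha/2}$. So the error terms in (4.2) contribute in total
$$\lesssim N^{-1/6}+N^{5/3-\alpha/2}+N^{1-\alpha/3}.$$
The third term is at most the second, because $\alpha\le4$.

It remains to treat the cubic term in (4.2). Since $P$ is polynomially bounded, we may drop the restriction to $\Omega$ there. The vector $\xi'$ depends only on the minor. The columns $y_a,y_b$ are independent and centred, so $P_{ab}$ has conditional mean $N^{1/3}A_{ab}$. The total contribution is at most
$$CN^{-3/2}N^{1/3}\sum_j\sum_{a,b}|(A_j)_{ab}|\le CN^{-1/6},$$
since $\sum_{a,b}|A_{ab}|\le N\|A\|_{\rm HS}\le N$.

**Step 4: diagonal entries.** For $e=\{a\}$, use the same definitions with $X=h=h_{aa}$. Then
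$$F(\xi)=F(\xi^0)+F'(\xi^0)[\Delta_1]+O\big(h^2(T_a+T_a^2)\big).$$
The linear term has mean zero. The errors sum to $\lesssim N^{-1}\sum_a(\tau_a^2+N^{1/6}\tau_a^3)\lesssim N^{-1/3}$. Since $\varepsilon$ was arbitrary, the proof is complete. ∎

## 5. The large entries

**Proposition 8.** *Assume (H1)–(H3). Along any subsequence on which the Gaussian pair of Lemma 4 converges in law, the pair $(M_N,t_N)$ of $H$ has the same limit. Moreover,*
$$\lim_{u\to\infty}\liminf_N\mathbb P\big(n_-(z_u-H)=J\big)=1.\tag{5.1}$$

*Proof.* We write w.h.p. for "with probability tending to one". Index the entries by edges $e=\{a,b\}$ and loops $e=\{a\}$.

**Step 1: decomposition.** Realize $h_e=(1-\chi_e)h_e^{\rm s}+\chi_eh_e^{\rm l}$, with all variables on the right independent. Here $\chi_e$ is Bernoulli with mean $p_e=\mathbb P(|h_e|>N^{-\delta})$. The variables $h_e^{\rm s}$ and $h_e^{\rm l}$ have the law of $h_e$ conditioned on $|h_e|\le N^{-\delta}$ and on $|h_e|>N^{-\delta}$, respectively.

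For edges, (H2) gives
$$\mathbb E\big[(1+|h_e|^2)\chi_e\big]\le CN^{4\delta-\alpha/2}=CN^{-5/3-\delta}.$$
So $h_e^{\rm s}$ has mean $O(N^{-5/3-\delta})$. As a vector in $\mathbb R^\beta$, it has covariance $(\beta N)^{-1}(I+O(N^{-2/3-\delta}))$. For loops, $p_e\le CN^{2\delta-1}$ and $|\mathbb Eh_e^{\rm s}|\le CN^{\delta-1}$.

Centre all the $h_e^{\rm s}$, and normalize the covariances of the edge variables by real-linear maps. This produces a regular matrix $\widehat H$, and
$$H=\widehat H+L+\mathcal E,\qquad L_e=\chi_e(h_e^{\rm l}-h_e^{\rm s}),\qquad\|\mathcal E\|=o_{\mathbb P}(N^{-2/3}).\tag{5.2}$$
To check the last bound, note that the mean of $\mathcal E$ has absolute row sums $O(N^{-2/3-\delta})$. Its centred part has independent entries bounded by $CN^{-2/3-\delta}|\widehat h_e|$. By the matrix Bernstein inequality, that part has norm $O_{\mathbb P}(N^{-2/3-\delta}\log N)$.

**Step 2: the regular part.** Apply the same construction to the GOE or GUE. There $L=0$ w.h.p. So by (3.2), the regular part has asymptotically the same $\xi(A,w)$ as the Gaussian matrix, for every test matrix $A$.

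Now use Proposition 7. Convergence against compactly supported test functions to a probability law implies weak convergence. Hence the variables $\xi_{\widehat H}(A,w)$, for test matrices $A$, are tight and have the Gaussian subsequential limits in finite-dimensional distributions.

Next use the second functional of Proposition 7. Take $0\le F\le1$ equal to one on $\{|\operatorname{Im}t|\le1/4,\ |t|\le K\}$, and let $K\to\infty$ after $N\to\infty$. By (G1) and (2.2),
$$\lim_{u\to\infty}\liminf_N\mathbb P\big(\lambda_1(\widehat H)<z_u\big)=1.\tag{5.3}$$

In the rest of this proof, $G$ is the resolvent of $\widehat H$ at $z_w$. For test matrices $A$,
$$\|A^{1/2}G\|_{\rm HS}^2=O_{\mathbb P}(N^{1/3}),\qquad\|G\|_{\rm HS}=O_{\mathbb P}(N^{2/3}),\qquad\sum_a|G_{aa}-1|=O_{\mathbb P}(N^{2/3}).\tag{5.4}$$
The first two bounds follow from (3.1). For the third, restrict to the event $|\xi_{\widehat H}(I/N,w)|\le K$. By Lemma 5, (3.3) and (3.4), w.o.p. every one-index minor then satisfies (3.9), and $|G_{aa}-1|\le2|G_{aa}^{-1}-1|$. Lemma 6(ii) bounds the restricted expectation of the sum by $C_KN^{2/3}$.

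**Step 3: the structure of $L$.** For loops put $\kappa_e=\chi_e$. For edges put
$$d_e=\big||h_e^{\rm l}|-1\big|,\qquad\kappa_e=\chi_e\Big(1+\frac1{d_e+N^{-1/3}}\Big).$$
These weights are independent of each other and of $\widehat H$. For edges, $\mathbb E\kappa_e\le3p_e+\rho_N$. So (H3) gives
$$\max_{e\text{ edge}}\mathbb E\kappa_e=o(N^{-5/3}),\qquad\max_a\sum_{e\ni a}\mathbb E\kappa_e=o(N^{-2/3}).\tag{5.5}$$

Call $e$ *large* if $\chi_e=1$. The following hold w.h.p.

* The large $e$ are pairwise disjoint, because $\sum_a(\sum_{e\ni a}p_e)^2=O(N^{-1/3})$.
* Every large $e$ has $|h_e^{\rm s}|\le N^{-3/8}$. The expected number of exceptions is $O(N^{1/3-\alpha/8}+N^{2\delta-1/4})=o(1)$.
* Every large edge has $d_e\ge2N^{-1/3}$, because $\sum_e\kappa_e=o_{\mathbb P}(N^{1/3})$.
* Every large loop has $|L_e|\le1/2$, by (H1).

Work on this event. Let $S$ be the union of the large $e$, and let $\Pi:\mathbb F^S\to\mathbb F^N$ be the inclusion. The restriction $L_S$ is invertible and block diagonal. A large edge contributes the eigenvalues $\pm|L_e|$. It satisfies $\big||L_e|-1\big|\ge\frac12(d_e+N^{-1/3})$, and $|L_e|>1$ exactly when $|h_e|>1$. In particular, $L_S$ has exactly $J$ eigenvalues above $1$.

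Let $\mathcal K$ be the diagonal matrix on $S$ equal to $\kappa_e$ on the block $e$. Put
$$B=\Pi\mathcal K^{1/2},\qquad\mathsf C=\mathcal K^{1/2}(L_S^{-1}-I)\mathcal K^{1/2},\qquad Z(w)=B^*(G-I)B.$$
Since $|(\ell^{-1}-1)^{-1}|\le1+|\ell-1|^{-1}$, we have $\|\mathsf C^{-1}\|\le2$.

We claim that
$$\|Z(w)\|\to0\quad\text{in probability}.\tag{5.6}$$
Take expectations over the weights, given $\widehat H$, and use (5.4) and (5.5). The block-diagonal part of $Z$ has norm at most $\sum_e\kappa_e\|G_e-I\|$. The conditional mean of this sum is at most
$$o(N^{-2/3})\sum_a|G_{aa}-1|+o(N^{-5/3})\,N\|G\|_{\rm HS}=o_{\mathbb P}(1).$$
The rest of $Z$ has squared Hilbert–Schmidt norm $\sum_{e\ne e'}\kappa_e\kappa_{e'}\sum_{a\in e,\,b\in e'}|G_{ab}|^2$. The conditional mean of this sum is $o(N^{-4/3})\|G\|_{\rm HS}^2=o_{\mathbb P}(1)$. This proves (5.6).

In the same way, the sum $\sum_e\kappa_e\sum_{a\in e}\|A^{1/2}G\mathbf e_a\|^2$ has conditional mean $o(N^{-2/3})\|A^{1/2}G\|_{\rm HS}^2$. Hence
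$$\|A^{1/2}GB\|_{\rm HS}^2+\|A^{1/2}G^*B\|_{\rm HS}^2=o_{\mathbb P}(N^{-1/3}).\tag{5.7}$$

**Step 4: adding $L$.** Woodbury's formula reads
$$(z_w-\widehat H-L)^{-1}=G+GB\,(\mathsf C-Z(w))^{-1}B^*G.$$
By (5.6) and (5.7), $\xi_{\widehat H+L}-\xi_{\widehat H}\to0$ in probability. By (5.2) and (3.2), the same holds for $\xi_H-\xi_{\widehat H}$. This identifies the finite-dimensional limits of $(M_N,t_N)$. Tightness at one point gives tightness as analytic functions. The first assertion follows.

For (5.1), fix $u$ and $u'\ge u+1$, and restrict to the event $\lambda_1(\widehat H)<z_u$. By (3.5) and (5.6), $\|Z(u')\|\le3\|Z(u'+i)\|<1/2$ w.h.p. Then (3.6) gives
$$n_-(z_{u'}-\widehat H-L)=n_-(\mathsf C-Z(u'))-n_-(L_S)=n_-(L_S^{-1}-I)-n_-(L_S)=J.$$
Use this for $u'=u+1$ and $u'=u+3$. Since $\|\mathcal E\|=o_{\mathbb P}(N^{-2/3})$, Weyl's inequality gives $n_-(z_{u+2}-H)=J$ w.h.p. on the same event. Now (5.3) gives (5.1). ∎

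## 6. Proof of Theorem 1

It suffices to argue along a subsequence as in Proposition 8. By Skorokhod's theorem, we may assume that $(M_N,t_N)\to(\mathcal M^{(n)},t)$ almost surely. We then sample $H$ from its conditional law given this pair.

Superscripts $WW$ and $VW$ denote blocks. Write the Gaussian vectors in $\mathcal M^{(n)}$ as $(g_j,\tilde g_j)\in\mathbb F^r\oplus\mathbb F^p$, so that its $WW$ block is $\mathcal M$.

**Eigenvalues.** The convergence of $t_N$ shows that the counting measure of the rescaled eigenvalues of $H$ converges vaguely to $\sum\delta_{\mathfrak a_j}$. Together with (5.1), this proves the statement for $Y=H$. It also shows that a compact interval free of the $\mathfrak a_j$ is eventually free of poles of $M_N$. Hence $M_N\to\mathcal M^{(n)}$ locally uniformly on $\mathbb C\setminus\{\mathfrak a_j\}$, together with derivatives.

Put $\Theta_N=N^{1/3}(D^{-1}-I)$, so that $\Theta_N\to\Theta$. Then
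$$D^{-1}-W^*G(z_w)W=N^{-1/3}\big(\Theta_N-M_N^{WW}(w)\big),\tag{6.1}$$
and so
$$\frac{\det(z_w-Y)}{\det(z_w-H)}=N^{-r/3}\det D\,\det\big(\Theta_N-M_N^{WW}(w)\big).$$
Apply the argument principle on circles avoiding all $\mathfrak a_j$ and $s_k$. By Lemma 3, the counting measure of the rescaled eigenvalues of $Y$ converges vaguely to $\sum\delta_{s_k}$.

To fix the labels, consider the event that $u>\max(\mathfrak a_1,s_1)$ and $\Theta-\mathcal M(u)>0$. By (2.1), its probability tends to one as $u\to\infty$. On this event, (3.6) and (6.1) give $n_-(z_u-Y)=n_-(z_u-H)$ for large $N$. By (5.1), we conclude that, in probability,
$$N^{2/3}(\lambda_J-2)\to\infty,\qquad s_{k,N}:=N^{2/3}(\lambda_{J+k}-2)\to s_k.$$

**Eigenvectors.** Let $\lambda=\lambda_{J+k}$, $x=x_{J+k}$ and $\varphi=N^{1/6}DW^*x$. Since $s_k\notin\{\mathfrak a_j\}$, w.h.p. $\lambda$ is not an eigenvalue of $H$. The eigenvalue equation then gives $x=N^{-1/6}G(\lambda)W\varphi$. Applying $W^*$, taking the norm, and applying $V^*$, we obtain
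$$M_N^{WW}(s_{k,N})\varphi=\Theta_N\varphi,\qquad-\varphi^*(M_N^{WW})'(s_{k,N})\varphi=1,\qquad N^{1/2}V^*x=M_N^{VW}(s_{k,N})\varphi.$$
We know that $-\mathcal M'(s_k)>0$ and that $\Theta-\mathcal M(s_k)$ has a one-dimensional kernel. So $\varphi\to\phi_k$ up to a phase. The phases on both sides are independent and uniform, and $D\to I$. This proves (1.3), with
$$\zeta_k=\sum_jc_{jk}\tilde g_j,\qquad c_{jk}=\frac{g_j^*\phi_k}{s_k-\mathfrak a_j}.$$

By (1.2), $\sum_j|c_{jk}|^2=1$. For $k\ne l$,
$$\sum_j\overline{c_{jk}}\,c_{jl}=\frac{\phi_k^*\big(\mathcal M(s_k)-\mathcal M(s_l)\big)\phi_l}{s_l-s_k}=\frac{\phi_k^*(\Theta-\Theta)\phi_l}{s_l-s_k}=0.$$
Thus, given $(\mathfrak a_j,g_j)_j$ and the phases, the $\zeta_k$ are independent standard Gaussian vectors. ∎

## 7. Proof of Theorem 2

Write $h=\mathsf x/\sqrt N$.

**Parts (a) and (b).** Suppose $s^4\mathbb P(|\mathsf x|>s)\to c\in[0,\infty)$. Then (H2) holds for every $\alpha\in(10/3,4)$. For small $\varepsilon>0$,
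$$\rho_N\le N^{1/3}\,\mathbb P\big(\big||h|-1\big|\le\varepsilon\big)+\varepsilon^{-1}\mathbb P(|h|\ge1/2).$$
So $\limsup N^{5/3}\rho_N\le C\varepsilon$, and (H3) holds. The variable $J$ is binomial with mean tending to $c/2$. This proves (b) and the sufficiency in (a).

For necessity we use the argument of [LY]. If (LY) fails, then along a subsequence some off-diagonal entry has $|h_{ab}|\ge4$, with probability bounded below. On that event,
$$\lambda_1(Y)\ge\lambda_1(H)\ge4-\max_a|h_{aa}|.$$
So $\lambda_1(Y)$ does not converge to $2$ in probability.

**Part (c).** Uniformly in $x\geq0$,
$$\frac1K\sum_{K\le N\le2K}\frac1{|x/\sqrt N-1|+N^{-1/3}}\le C\log K.$$
Indeed, either $x\ge2\sqrt N$, or $|x/\sqrt N-1|\ge|x^2-N|/(6K)$. Also $\mathbb P(|\mathsf x|\ge\sqrt K/2)\le CK^{-\alpha/2}$. So the average of $\rho_N$ over $[K,2K]$ is $O(K^{-\alpha/2}\log K)$. By Markov's inequality, $\rho_N\le N^{-5/3}/\log N$ outside a set of density zero.

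**Part (d), $\nu>10/3$.** Condition (H2) holds for $10/3<\alpha<\nu$. On $[1/2,\infty)$, the density of $|h|$ at $s$ is at most $CN^{-\nu/2}s^{-1-\nu}$. So $\rho_N=O(N^{-\nu/2}\log N)$, which gives (H3).

**Part (d), $\nu\le10/3$.** Put $Y(d)=H+d(\mathbf e_1\mathbf e_1^*+\mathbf e_2\mathbf e_2^*)$. Suppose, for a contradiction, that the eigenvalue statements of Theorem 1 hold for $Y(1-\theta N^{-1/3})$ for every $\theta\in\mathbb R$. For large $T$, define
$$\mathcal I_T=1+N^{-1/3}[T,T+1],\qquad\mathcal A_T=\big\{H\text{ has an eigenvalue in }2+N^{-2/3}[T^2/2,\,2T^2]\big\}.$$

We first show that one entry in $\mathcal I_T$ is likely to cause $\mathcal A_T$. Let $\ell$ be independent of $H$, with the law of $h$ conditioned on $\mathcal I_T$. Put $d=\ell-h_{12}$ and $\widetilde H=H+d(\mathbf e_1\mathbf e_2^*+\mathbf e_2\mathbf e_1^*)$. Then $\widetilde H$ has the law of $H$ conditioned on $h_{12}\in\mathcal I_T$.

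W.h.p., $d$ lies between $d_-=1+(T-1)N^{-1/3}$ and $d_+=1+(T+2)N^{-1/3}$. The difference $Y(d)-\widetilde H=d(\mathbf e_1-\mathbf e_2)(\mathbf e_1-\mathbf e_2)^*$ is then nonnegative of rank one. With $J=J(H)$, interlacing gives
$$\lambda_{J+2}(Y(d_-))\le\lambda_{J+1}(\widetilde H)\le\lambda_{J+1}(Y(d_+)).$$
For $r=2$ and $\Theta=-TI$, (2.1) shows that $s_1/T^2\to1$ and $s_2/T^2\to1$ in probability as $T\to\infty$. Hence, for all large $T$,
$$\liminf_N\mathbb P(\mathcal A_T\mid h_{12}\in\mathcal I_T)\ge1/2.$$

Let $\mathcal N=\#\{a<b:h_{ab}\in\mathcal I_T\}$. For large $N$, its mean satisfies $\mu\ge cN^{5/3-\nu/2}\ge c$, with $c>0$ independent of $T$. By permutation invariance, $\mathbb E[\mathcal N\mathbf 1_{\mathcal A_T}]=\mu\,\mathbb P(\mathcal A_T\mid h_{12}\in\mathcal I_T)$. Also $\mathbb E\mathcal N^2\le\mu^2+\mu$. The Cauchy–Schwarz inequality gives a constant $c_1>0$ such that
$$\liminf_N\mathbb P(\mathcal A_T)\ge c_1\qquad\text{for all large }T.\tag{7.1}$$

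Now take $\Theta=0$. Choose $T_0$ so large that (7.1) holds for $T\geq T_0$ and $\mathbb P(s_1\ge T_0^2/2)\le c_1/2$. Choose $m>4/c_1$ values $T\ge T_0$ whose windows $[T^2/2,2T^2]$ are disjoint. Interlacing gives
$$\lambda_{J-2}(H)\ge\lambda_J(Y(1)),\qquad\lambda_{J+1}(H)\le\lambda_{J+1}(Y(1)).$$
So, outside an event of probability at most $c_1/2+o(1)$, only $\lambda_{J-1}(H)$ and $\lambda_J(H)$ can lie in the corresponding spectral windows. The expected number of occupied windows is therefore at most $2+mc_1/2+o(1)$. By (7.1), it is at least $mc_1-o(1)$. This contradicts $m>4/c_1$. ∎
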